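\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\def\kk{\Bbbk}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\g{\mathfrak g}
\def\sltwo{\mathfrak{sl}_2}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Ad{\operatorname{Ad}}
\def\Dist{\operatorname{Dist}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Lie{\operatorname{Lie}}
\def\diag{\operatorname{diag}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cS{\mathcal S}
\def\sub{\subseteq}

\title{On integrating modules for Frobenius kernels of semisimple algebraic groups}
\author{Claude}
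\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kk$ be an algebraically closed field of characteristic $p>0$, let $G$ be a simply
connected semisimple algebraic group over $\kk$, and let $G_r$ be its $r$th Frobenius kernel.
We prove that a $G_r$-module extends to $G$ whenever the divided powers $e_\alpha^{(n)}$
of the root vectors act on it as zero for $n \ge p^r-p^{r-1}$, and that this bound is optimal
for every $G$, $p$ and $r$. This proves the Higher Frobenius Conjecture of Rumynin--Westaway,
which concerns the smaller bound $\lfloor (p^r+1)/2 \rfloor$. It also identifies the
corresponding quotients of $\Dist(G_r)$ with generalized Schur algebras.
\end{abstract}

\maketitle

\section{Introduction}

Over $\C$, every finite-dimensional module for the Lie algebra of a simply connected
semisimple group $G$ comes from a representation of $G$. Over an algebraically closed field
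$\kk$ of characteristic $p>0$ the role of the Lie algebra passes to the Frobenius kernels $G_r$,
and two classical results preserve part of this picture. By theorems of Curtis and Steinberg,
\cite{Curtis} and \cite{SteinbergRep}, each simple $G_r$-module extends to $G$. By work of
Sullivan and of Cline--Parshall--Scott, \cite{Sullivan} and \cite{CPS}, so does each
finite-dimensional module for the distribution algebra $\Dist(G)=\bigcup_r \Dist(G_r)$.
A non-simple module for a single $G_r$ need not extend, and it can be hard to decide whether it
does. For the projective indecomposable modules this is the conjecture of Humphreys--Verma,
\cite{HV}, which is known for $p \ge 2\mathsf h-4$, where $\mathsf h$ is the Coxeter number,
see \cite{BNPS}.

More recently Rumynin--Westaway proposed a sufficient condition for a module to extend, in terms
of the divided powers $e_\alpha^{(n)} \in \Dist(G)$ of the root vectors. They call a $G_r$-module
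{\em $r$-over-restricted} if $e_\alpha^{(n)}$ acts as zero for all roots $\alpha$ and all
$\lfloor (p^r+1)/2\rfloor \le n<p^r$. Their {\em Higher Frobenius Conjecture},
\cite[Section~3]{RW}, predicts that such a module extends to $G$, provided that it is faithful on
$\g=\Lie G$ and that $\g$ is itself $r$-over-restricted. The full statement is recalled in
\S\ref{ss:HFC}. For $r=1$ they prove in \cite[Corollary~7]{RW} that a faithful restricted
$\g$-module extends if $x^{\lfloor (p+1)/2\rfloor}$ acts as zero for every $x \in \g$ with
$x^{[p]}=0$, assuming that $\g$ has trivial centre and excluding type $\mathrm G_2$ for $p=3$.
A much earlier theorem of Jacobson, \cite[Theorem~1]{Jacobson}, suggests that there is room to spare:
for $p>2$, an $\sltwo$-module on which $e^{p-1}$ and $f^{p-1}$ act as zero is a direct sum of
restricted simple modules, and so extends to $\SL_2$.

This raises the problem of finding the exact point at which the vanishing of divided powers stops
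forcing a module to extend. We solve this problem for all $G$, $p$ and $r$, and obtain the conjecture
as a special case.

To state the answer we fix a maximal torus $T$ of $G$ with root system $\Phi$, and put $q:=p^r$.
Modules are assumed to be finite-dimensional. The {\em width} of a $T$-module is the largest value of
$\langle \mu,\alpha^\vee\rangle$, where $\mu$ is one of its weights and $\alpha \in \Phi$.
For $m \in \Z_{>0}$ we write $\cC_m(G)$ and $\cC_m(G_rT)$ for the categories of $G$-modules and of
$G_rT$-modules of width less than $m$. We write $\cC_m(G_r)$ for the category of $G_r$-modules
on which $e_\alpha^{(n)}$ acts as zero for all $\alpha \in \Phi$ and all $m \le n<q$.

\begin{Theorem} \label{T:main}
Let $G \ne 1$ be a simply connected semisimple algebraic group over an algebraically closed field of
characteristic $p>0$, let $r,m \in \Z_{>0}$ and let $q=p^r$.
\begin{enumerate}
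\item If $m \le q-q/p$, then restriction $\cC_m(G) \to \cC_m(G_r)$ is an isomorphism of categories.
\item If $m \le q$, then restriction $\cC_m(G) \to \cC_m(G_rT)$ is an isomorphism of categories.
\end{enumerate}
Moreover, for every $m>q-q/p$ there is a module in $\cC_m(G_r)$ that does not extend to $G$.
\end{Theorem}

For $m=q-q/p$ the condition in (a) amounts to one relation for each root, namely
$(e_\alpha^{(q/p)})^{p-1}=0$. So (a) carries the integrability given by Jacobson's theorem over to all
ranks and all Frobenius kernels. We have $\lfloor (q+1)/2\rfloor \le q-q/p$, and for large $p$ the right
hand side is almost twice the left.

\begin{Corollary} \label{C:HFC}
The Higher Frobenius Conjecture is true, and its hypothesis on the adjoint module is not needed.
\end{Corollary}

We note three further consequences, which are proved in \S\ref{ss:consequences}. First, for $m \le q-q/p$
the algebra
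\begin{equation} \label{e:A}
A_m := \Dist(G_r)/\langle e_\alpha^{(n)} \mid \alpha \in \Phi,\ m \le n<q \rangle
\end{equation}
is a generalized Schur algebra, so it is quasi-hereditary and its dimension is given by Weyl's formula.
Second, for $G$ simple, an arbitrary $G_s$-module of dimension $d$ extends to $G$ if and only if it extends
to $G_{s+2d-1}$. Third, the Humphreys--Verma conjecture for $G_1$ is equivalent to an extension problem for a single
explicit group $G_rT$. A reduction of this kind is derived in \cite[Section~4]{RW} assuming the
Higher Frobenius Conjecture. We do not prove the Humphreys--Verma conjecture itself.

The key idea of our proof is taken from Goodwin--Pengelly. In \cite[Section~3]{GP} they reprove
Jacobson's theorem by trapping the dimension of $U(\sltwo)/\langle e^{p-1},f^{p-1}\rangle$ between a lower
bound, which comes from the known modules, and an upper bound, which comes from a spanning set of monomials
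$f^ah^be^c$. The two bounds agree, so there are no other modules. We run their argument with divided powers.
The algebra is then no longer semisimple, so the lower bound is supplied by Donkin's generalized
Schur algebras rather than by Wedderburn's theorem. The upper bound needs an additional step involving $p$-adic
digits, and this is where $q-q/p$ appears. The same threshold occurs in the
work of Friedl--Sudan, \cite{FS}, on detecting the degree of a polynomial over $\F_q$ along lines.
We also borrow from \cite{RW} the observation that the error in a relation between exponentials commutes with
the action of $\Dist(G_r)$. The filtration by idempotents in \S\ref{ss:proofSL2} is
familiar from the theory of Schur algebras, see for example \cite{Doty}, and for polynomial representations of
$\GL_n$ part (b) should be compared with the infinitesimal Schur algebras of Doty--Nakano--Peters, \cite{DNP}.

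The paper is organized as follows.

In \S\ref{ss:dist} and \S\ref{ss:schur} we collect what we need about distribution algebras and generalized Schur
algebras. The optimality statement in Theorem~\ref{T:main} is proved in \S\ref{ss:sharp}, and
\S\ref{ss:conj} contains a bound on the weights of conjugates of $e_\beta^{(n)}$.

Section~\ref{S:SL2} deals with $G=\SL_2$. The lower and upper bounds are established in \S\ref{ss:lower} and
\S\ref{ss:upper}, and the theorem for $\SL_2$ follows in \S\ref{ss:proofSL2}. In \S\ref{ss:triple} we show that in a
tensor product of three modules of width less than $q$, every $G_r$-invariant vector is $G$-invariant.

In Section~\ref{S:general} we pass to arbitrary rank. Each root $\SL_2$ acts on the given module by
Section~\ref{S:SL2}, and the difficulty is to make these actions fit together. In the over-restricted range one can
multiply truncated exponentials as in \cite{RW}, but in our range the terms that would have to be discarded
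need not vanish. We use \S\ref{ss:triple} instead. This gives
Theorem~\ref{T:main}(b) in \S\ref{ss:proofb}. After treating type $\mathrm G_2$ in characteristic $3$ in
\S\ref{ss:G2}, we deduce Theorem~\ref{T:main}(a) in \S\ref{ss:proofa} by constructing an action of $T$.
Corollary~\ref{C:HFC} is proved in \S\ref{ss:HFC}.

\section{Preliminaries}

We keep the notation of the introduction. We write $X$ for the character group of $T$, fix a system of positive roots,
and write $L(\lambda)$ and $\Delta(\lambda)$ for the simple module and the Weyl module with dominant highest weight
$\lambda$. The set of $p^r$-restricted dominant weights is $X_r$, and $M^{[r]}$ is the $r$th Frobenius
twist of $M$. Our general reference is \cite{Jantzen}.

\subsection{Distribution algebras} \label{ss:dist}

A Chevalley basis determines, for each $\alpha \in \Phi$, a homomorphism $\varphi_\alpha : \SL_2 \to G$. It sends the
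upper and lower unitriangular matrices with entry $t$ to $x_\alpha(t)$ and $x_{-\alpha}(t)$, and sends
$\diag(t,t^{-1})$ to $\alpha^\vee(t)$. The algebra $\Dist(G)$ is obtained by base change from Kostant's
$\Z$-form, and is generated by the $e_\alpha^{(n)}$, see \cite[II.1.12]{Jantzen}. On any $G$-module
$x_\alpha(t)$ acts as $\sum_{n \ge 0} t^ne_\alpha^{(n)}$. Writing $e=e_\alpha$, $f=e_{-\alpha}$ and $h=[e,f]$, we have
\begin{align}
e^{(a)}e^{(b)} &= \binom{a+b}{a}e^{(a+b)}, \label{e:product} \\
e^{(a)}f^{(b)} &= \sum_{j=0}^{\min(a,b)} f^{(b-j)}\binom{h-a-b+2j}{j}e^{(a-j)}. \label{e:kostant}
\end{align}

The $G_r$-modules are the modules for the subalgebra $\Dist(G_r)$. This has a basis of ordered monomials in the
$e_\alpha^{(n)}$ and the $\binom{h}{n}$, with $h$ attached to a simple root and all $n<q$, see
\cite[II.3.3]{Jantzen}. By \eqref{e:product} and Lucas' theorem, $e_\alpha^{(n)}$ is a non-zero multiple of
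$\prod_s (e_\alpha^{(p^s)})^{n_s}$, where $n=\sum_s n_sp^s$ is the $p$-adic expansion. Together with
\eqref{e:kostant} for $a=b$, this shows that $\Dist(G_r)$ is generated by the $e_\alpha^{(p^s)}$ with $\alpha\in\Phi$
and $s<r$. A $G_rT$-module is a $G_r$-module with an action of $T$ such that $e_\alpha^{(n)}$ raises weights by
$n\alpha$ and the two actions of $T_r$ agree.

The group $G$ acts on $\Dist(G_r)$ by conjugation, and we denote this action by $\Ad$. For any $G_r$-module $V$, the
action map $\theta : \Dist(G_r) \to \End(V)$ is $G_r$-equivariant. It is also $T$-equivariant if $V$ is a
$G_rT$-module. We put
\begin{equation} \label{e:y}
y_\alpha(t) := \sum_{n<q} t^n\theta(e_\alpha^{(n)}) \in \End(V).
\end{equation}

\begin{Lemma} \label{L:unique}
Let $m \le q$ and $V \in \cC_m(G)$. Then $e_\alpha^{(n)}$ acts as zero on $V$ for $n \ge m$, and $x_\alpha(t)$ acts as
$y_\alpha(t)$. Hence every $G_r$-homomorphism between modules in $\cC_q(G)$ is a $G$-homomorphism, and a $G_r$-module
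has at most one extension lying in $\cC_q(G)$.
\end{Lemma}

\begin{proof}
The values of $\alpha^\vee$ on the weights of $V$ lie strictly between $-m$ and $m$, and $e_\alpha^{(n)}$ raises them by
$2n$. This gives the first claim. The rest follows as the $x_\alpha(t)$ generate $G$.
\end{proof}

So in both parts of Theorem~\ref{T:main} it only remains to show that every object extends to a module in $\cC_m(G)$.

\subsection{Generalized Schur algebras} \label{ss:schur}

Let $\pi_m$ be the set of dominant $\lambda$ such that $\langle\lambda,\alpha^\vee\rangle<m$ for all $\alpha \in \Phi$.
This set is finite and saturated, and a $G$-module lies in $\cC_m(G)$ precisely when the highest weights of its
composition factors lie in $\pi_m$. Let $\cS_m$ be the quotient of $\Dist(G)$ by the common annihilator of the modules in
$\cC_m(G)$. This is the generalized Schur algebra attached to $\pi_m$. The following theorem is due to Donkin,
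\cite{Donkin}, see also \cite[Chapter~II.A]{Jantzen}.

\begin{Theorem} \label{T:donkin}
The algebra $\cS_m$ is quasi-hereditary of dimension $\sum_{\lambda \in \pi_m}(\dim \Delta(\lambda))^2$, and its
finite-dimensional modules are exactly the objects of $\cC_m(G)$.
\end{Theorem}

For $m \le q$ the generators $e_\alpha^{(n)}$ with $n \ge m$ vanish in $\cS_m$ by Lemma~\ref{L:unique}. Thus the inclusion of
$\Dist(G_r)$ in $\Dist(G)$ induces a surjection
\begin{equation} \label{e:surj}
A_m \twoheadrightarrow \cS_m.
\end{equation}

\subsection{A module that does not extend} \label{ss:sharp}

Let $B$ be the Borel subgroup given by the positive roots, and let $Z := \Dist(G_1) \otimes_{\Dist(B_1)} \kk$ be
the baby Verma module with highest weight $0$ and generator $v=1 \otimes 1$. For a positive root $\alpha$, the module $Z$ is
free over $\kk[e_{-\alpha}]/(e_{-\alpha}^p)$. Suppose that $Z$ extends to $G$. Since $e_\alpha$ is conjugate to
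$\pm e_{-\alpha}$, the module $Z$ is then also free over $\kk[e_\alpha]/(e_\alpha^p)$. From $e_\alpha v=0$ we get
$v \in e_\alpha Z$. This is impossible, because there is a homomorphism from $Z$ to the trivial module sending $v$ to $1$.

Now pull $Z$ back along the power $G_r \to G_1$ of the Frobenius morphism, which is onto with kernel $G_{r-1}$. It sends
$e_\alpha^{(n)}$ to $e_\alpha^{(np/q)}$ if $q/p$ divides $n$, and to zero otherwise. So $e_\alpha^{(n)}$ acts as zero on the
pullback for $q-q/p<n<q$. An extension of the pullback to $G$ would be trivial on $G_{r-1}$, and so would be the
pullback of an extension of $Z$. We have proved the last statement of Theorem~\ref{T:main}.

\begin{Proposition} \label{P:sharp}
If $m>q-q/p$, then $\cC_m(G_r)$ contains a module that does not extend to $G$.
\end{Proposition}

The bound in Theorem~\ref{T:main}(b) is also optimal whenever $G$ has a non-zero minuscule weight $\nu$, as the
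one-dimensional $G_rT$-module of weight $q\nu$ has width $q$.

\subsection{Conjugates of divided powers} \label{ss:conj}

For $\alpha \in \Phi$ let $c_\alpha := \max_{\beta \in \Phi}\langle\beta,\alpha^\vee\rangle$. Then $c_\alpha=3$ if $\alpha$ is a
short root in a component of type $\mathrm G_2$, and $c_\alpha=2$ otherwise.

\begin{Lemma} \label{L:conj}
Let $\alpha,\beta \in \Phi$ and $n<q$, and let $\SL_2$ act on $\Dist(G_r)$ through $\Ad \circ \varphi_\alpha$. The submodule
generated by $e_\beta^{(n)}$ has width at most $c_\alpha n$.
\end{Lemma}

\begin{proof}
Let $\g_\C$ be the complex Lie algebra with root system $\Phi$. The submodule is spanned by the reductions of the elements of
$U(\g_\C)$ obtained by applying Kostant's $\Z$-form of $U(\sltwo)$ to $e_\beta^n/n!$ under the adjoint action. These elements lie
in the image of $\g_\C^{\otimes n}$, which is an $\sltwo$-module with weights at most $c_\alpha n$ in absolute value.
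\end{proof}

\section{The group \texorpdfstring{$\SL_2$}{SL\_2}} \label{S:SL2}

In this section $G=\SL_2$. We identify $X$ with $\Z$, and use $e$, $f$ and $h$ as in \S\ref{ss:dist}. The monomials
$f^{(a)}\binom hb e^{(c)}$ with $0 \le a,b,c<q$ form a basis of $\Dist(G_r)$, and we use the same symbols for their images in $A_m$.

\subsection{A lower bound for the dimension of \texorpdfstring{$A_m$}{A\_m}} \label{ss:lower}

Here $\pi_m=\{0,1,\dots,m-1\}$ and $\dim\Delta(\lambda)=\lambda+1$. So Theorem~\ref{T:donkin} and \eqref{e:surj} give the following.

\begin{Corollary} \label{C:lower}
For $m \le q$ we have $\dim A_m \ge \dim \cS_m=\sum_{i=1}^m i^2$.
\end{Corollary}

\subsection{A spanning set and an upper bound for the dimension of \texorpdfstring{$A_m$}{A\_m}} \label{ss:upper}

We assume in this subsection that $m \le q-q/p$. Our goal is the next proposition, which is the divided power version of the
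spanning set in \cite[\S3.2]{GP}.

\begin{Proposition} \label{P:span}
The monomials $f^{(a)}\binom hb e^{(c)}$ with $a+b<m$ and $b+c<m$ span $A_m$. In particular,
$\dim A_m \le \sum_{i=1}^m i^2$.
\end{Proposition}

Let $F_b \sub A_m$ be the span of the $f^{(a)}\binom hj e^{(c)}$ with $a,j,c<q$ and $j \le b$, and let $F_{-1}:=0$. By
\eqref{e:product}, for $n<q$ the space $F_b$ is stable under left multiplication by $f^{(n)}$ and under right multiplication by $e^{(n)}$.
We recall two identities for integer-valued polynomials. Modulo integer combinations of the $\binom hj$ of smaller degree, we have
\begin{equation} \label{e:leading}
\binom{h+k}{b} \equiv \binom hb \ \text{ for } k \in \Z, \qquad \text{and} \qquad
\binom hb\binom h{b'} \equiv \binom{b+b'}{b}\binom h{b+b'}.
\end{equation}
The $\binom hj$ with $j<q$ span a subalgebra, and $\binom h{b'}f^{(a)}=f^{(a)}\binom{h-2a}{b'}$. So it follows that
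\begin{equation} \label{e:filt}
\binom h{b'}F_b \sub F_{b+b'} \quad \text{for } b'<q.
\end{equation}

\begin{Lemma} \label{L:straighten}
Let $0 \le b,c<q$ with $b+c \ge m$. Then $\binom hb e^{(c)} \in F_{b-1}$.
\end{Lemma}

\begin{proof}
First suppose that $b+c<q$. Then $e^{(b+c)}=0$ in $A_m$, so \eqref{e:kostant} gives
\[
0=e^{(b+c)}f^{(b)}=\binom{h-c}{b}e^{(c)}+\sum_{j<b} f^{(b-j)}\binom{h-2b-c+2j}{j}e^{(b+c-j)}.
\]
The claim follows from \eqref{e:leading}.

Now suppose that $b+c \ge q$. Put $u:=q/p$, and write $b=b_1u+b_0$ and $c=c_1u+c_0$ with $0 \le b_0,c_0<u$. Then
$(b_1+c_1)u>q-2u$, so $b_1+c_1 \ge p-1$. Choose $0 \le i \le b_1$ and $0 \le j \le c_1$ with $i+j=p-1$, and put $b':=iu$ and
$c':=ju$. We have $b'+c'=q-q/p$, which is at least $m$ and less than $q$. So the first case gives
$\binom h{b'}e^{(c')} \in F_{b'-1}$. We multiply on the left by $\binom h{b-b'}$ and on the right by $e^{(c-c')}$. By
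\eqref{e:product}, \eqref{e:leading} and \eqref{e:filt} we obtain
\[
\binom b{b'}\binom c{c'}\binom hb e^{(c)} \in F_{b-1}.
\]
By Lucas' theorem the coefficient is congruent to $\binom{b_1}{i}\binom{c_1}{j}$ modulo $p$. This is non-zero since $b_1,c_1<p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:span}]
The antiautomorphism of $\Dist(G_r)$ that exchanges $e^{(n)}$ with $f^{(n)}$ and fixes $\binom hn$ descends to $A_m$, and preserves
each $F_b$. Applying it to Lemma~\ref{L:straighten} shows that $f^{(a)}\binom hb \in F_{b-1}$ if $a+b \ge m$. Hence
$f^{(a)}\binom hb e^{(c)} \in F_{b-1}$ unless both $a+b<m$ and $b+c<m$. Therefore $F_b/F_{b-1}$ is zero for $b \ge m$, and for $b<m$ it is
spanned by the $(m-b)^2$ monomials with $a,c<m-b$. As $F_{q-1}=A_m$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} for \texorpdfstring{$\SL_2$}{SL\_2}} \label{ss:proofSL2}

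The bounds in Corollary~\ref{C:lower} and Proposition~\ref{P:span} coincide, so \eqref{e:surj} is an isomorphism. In view of
Theorem~\ref{T:donkin} this gives part (a).

\begin{Corollary} \label{C:SL2a}
Let $G=\SL_2$ and $m \le q-q/p$. Then every module in $\cC_m(G_r)$ extends to a module in $\cC_m(G)$.
\end{Corollary}

Part (b) follows from a second comparison of dimensions.

\begin{Proposition} \label{P:SL2b}
Let $G=\SL_2$. Then every module in $\cC_q(G_rT)$ extends to a module in $\cC_q(G)$.
\end{Proposition}

\begin{proof}
Let $V \in \cC_q(G_rT)$, and let $M \in \cC_q(G)$ be the regular $\cS_q$-module. Let $\cE \sub \End(V \oplus M)$ be the algebra generated by
the $e^{(n)}$ and $f^{(n)}$ with $n<q$ and by the projections $1_\mu$ onto the weight spaces. We have $1_\mu=0$ for $|\mu| \ge q$. On
modules in $\cC_q(G)$ the weight projections are given by elements of $\Dist(T)$. So by \eqref{e:surj}, restriction to $M$ maps $\cE$ onto $\cS_q$. It
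suffices to prove that $\dim \cE \le \sum_{i=1}^q i^2$. For then $\cE \cong \cS_q$, and this makes $V$ an $\cS_q$-module on which $e^{(n)}$,
$f^{(n)}$ and the weight projections act in the given way.

For $\nu \in \Z$ let $J_\nu$ be the span of the $f^{(a)}1_\mu e^{(c)}$ with $a,c<q$ and $\mu \ge \nu$. Using \eqref{e:product} and
\eqref{e:kostant}, along with $e^{(n)}1_\mu=1_{\mu+2n}e^{(n)}$ and $1_\mu f^{(n)}=f^{(n)}1_{\mu+2n}$, we see that $J_\nu$ is a two-sided ideal of $\cE$.

We claim that $1_{-\nu} \in J_\nu$ for all $\nu \ge 0$. This is trivial for $\nu \ge q$, and we use descending induction. For $\nu<q$, the formula
\eqref{e:kostant} with $(e,h,f)$ replaced by $(f,-h,e)$ gives
\[
f^{(\nu)}1_\nu e^{(\nu)}=f^{(\nu)}e^{(\nu)}1_{-\nu}=1_{-\nu}+\sum_{i=1}^{\nu} k_i\, e^{(i)}1_{-\nu-2i}f^{(i)}
\]
for some $k_i \in \kk$. The left hand side lies in $J_\nu$, and so does the sum by induction. This proves the claim.

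In particular, $J_0$ contains every $1_\mu$, so $J_0=\cE$. Let $\mu \ge 0$ and $\mu<a<q$. By the claim, $1_{\mu-2a} \in J_{\mu+1}$, so
both $f^{(a)}1_\mu=1_{\mu-2a}f^{(a)}$ and $1_\mu e^{(a)}=e^{(a)}1_{\mu-2a}$ lie in $J_{\mu+1}$. Thus $J_\mu/J_{\mu+1}$ is spanned by the
$(\mu+1)^2$ elements $f^{(a)}1_\mu e^{(c)}$ with $a,c \le \mu$. As $J_q=0$, we obtain the required bound.
\end{proof}

\subsection{Invariants in triple tensor products} \label{ss:triple}

The next proposition is what allows us to pass to higher rank.

\begin{Proposition} \label{P:triple}
Let $G=\SL_2$, let $M_1,M_2 \in \cC_q(G)$, let $M_3$ be a $G$-module, and put $N:=(M_1 \otimes M_2 \otimes M_3)^{G_r}$.
\begin{enumerate}
\item If $M_3 \in \cC_q(G)$, then $G$ acts trivially on $N$.
\item If $M_3 \in \cC_{2q}(G)$, then every $T$-fixed vector in $N$ is fixed by $G$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first show that for $0 \le a,b,c<p$ the $G$-module
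\[
(L(a) \otimes L(b) \otimes L(c))^{G_1} \cong \Hom_{G_1}(L(a) \otimes L(b),L(c))
\]
has dimension at most $1$, and so is trivial. Let $v^+ \in L(a)$ be a highest weight vector and let $v^- \in L(b)$ be a lowest weight vector.
Applying powers of $e$ and then powers of $f$ shows that $v^+ \otimes v^-$ generates $L(a) \otimes L(b)$ as a $G_1$-module. So a homomorphism is
determined by the image of $v^+ \otimes v^-$, which lies in the $(a-b)$-eigenspace of $h$ on $L(c)$. This eigenspace has dimension at most $1$ if $p>2$
or $c=0$. As we may permute $a$, $b$ and $c$, the only remaining case is $p=2$ and $a=b=c=1$. There $h$ acts on the triple tensor product as $1$, so
there are no non-zero invariants.

Now let $a,b,c \ge 0$ be arbitrary, and write $a=a_0+pa'$ with $0 \le a_0<p$, and likewise for $b$ and $c$. By Steinberg's tensor product theorem,
\[
(L(a) \otimes L(b) \otimes L(c))^{G_1} \cong (L(a_0) \otimes L(b_0) \otimes L(c_0))^{G_1} \otimes (L(a') \otimes L(b') \otimes L(c'))^{[1]}.
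\]
Repeating this $r$ times shows that $(L(a) \otimes L(b) \otimes L(c))^{G_r}$ is either zero or isomorphic to
\[
(L(\lfloor a/q \rfloor) \otimes L(\lfloor b/q \rfloor) \otimes L(\lfloor c/q \rfloor))^{[r]}.
\]
We apply this to the composition factors of the $M_i$, using that taking $G_r$-invariants is left exact. In case (a) we find that $0$ is the only possible weight of
$N$, so $N$ is trivial. In case (b) the weights of $N$ lie in $\{0,\pm q\}$. Since $G_r$ acts trivially on $N$, the elements $e^{(n)}$ and $f^{(n)}$ act as zero
for $0<n<q$. For $n \ge q$ they change weights by at least $2q$. So for all $n>0$ they kill the vectors of weight $0$.
\end{proof}

\section{Groups of arbitrary rank} \label{S:general}

We return to an arbitrary simply connected semisimple group $G$, and write $S:=\SL_2$. As $G$ is generated by the groups $\varphi_\alpha(S)$,
Proposition~\ref{P:triple}(a) has the following consequence.

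\begin{Corollary} \label{C:triple}
Let $M_1,M_2,M_3 \in \cC_q(G)$. Then every $G_r$-invariant vector in $M_1 \otimes M_2 \otimes M_3$ is $G$-invariant.
\end{Corollary}

\subsection{Proof of Theorem~\ref{T:main}(b)} \label{ss:proofb}

An extension of a $G_rT$-module has the same weights as the module, so we may take $m=q$. Let $V \in \cC_q(G_rT)$, with action map
$\theta : \Dist(G_r) \to \End(V)$. For each $\alpha \in \Phi$ we pull $V$ back along $\varphi_\alpha$ and apply Proposition~\ref{P:SL2b}. This gives a
representation $\psi_\alpha : S \to \GL(V)$ of width less than $q$. By Lemma~\ref{L:unique} it sends the unitriangular matrices to the operators
$y_{\pm\alpha}(t)$ of \eqref{e:y}, and it sends $\diag(t,t^{-1})$ to the action of $\alpha^\vee(t)$.

\begin{Lemma} \label{L:equivariant}
For all $\alpha \in \Phi$, $g \in S$ and $d \in \Dist(G_r)$ we have
\[
\psi_\alpha(g)\,\theta(d)\,\psi_\alpha(g)^{-1}=\theta(\Ad(\varphi_\alpha(g))d).
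\]
\end{Lemma}

\begin{proof}
Both sides are algebra homomorphisms in $d$, so we may assume that $d=e_\beta^{(n)}$ with $n \le q/p$. Let $D \sub \Dist(G_r)$ be the $S$-submodule generated by $d$.
By Lemma~\ref{L:conj} its width is at most $3q/p<2q$. The restriction of $\theta$ to $D$ is an element of $V \otimes V^* \otimes D^*$ fixed by $S_r$ and by the
diagonal torus of $S$. So it is fixed by $S$, by Proposition~\ref{P:triple}(b).
\end{proof}

We use Steinberg's presentation of $G$ as an abstract group, \cite[\S6, Theorem~8]{SteinbergLect}. The generators are the $x_\alpha(t)$, and the relations are of two kinds.
Those of the first kind involve a single pair of roots $\pm\alpha$ and are images of relations in $S$ under $\varphi_\alpha$. Those of the second kind are the
commutator relations
\[
[x_\alpha(t),x_\beta(u)]=\prod_{i,j>0} x_{i\alpha+j\beta}(c_{ij}t^iu^j)
\]
for $\beta \ne \pm\alpha$, where the product is over the roots $i\alpha+j\beta$ in a fixed order and the $c_{ij}$ are integers.

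The $y_\alpha(t)$ satisfy the relations of the first kind because $\psi_\alpha$ is a homomorphism. For the second kind we put
\[
z(t,u):=[y_\alpha(t),y_\beta(u)]\Big(\prod_{i,j>0} y_{i\alpha+j\beta}(c_{ij}t^iu^j)\Big)^{-1},
\]
which is a polynomial function of $t$ and $u$. The corresponding word in $G$ is trivial, so Lemma~\ref{L:equivariant} shows that $z(t,u)$ commutes with the image of $\theta$.
This image contains every $y_\gamma(t)$, hence every $\psi_\gamma(S)$, and hence the operators by which $T$ acts. On the other hand, conjugation by $s \in T$ sends
$y_\gamma(t)$ to $y_\gamma(\gamma(s)t)$. Therefore
\[
z(t,u)=z(\alpha(s)t,\beta(s)u) \quad \text{for all } s \in T.
\]
As $\alpha$ and $\beta$ are linearly independent, $z$ is constant on $\kk^\times \times \kk^\times$. So it is constant, and equal to $z(0,0)=1$.

We obtain an abstract homomorphism $\psi : G \to \GL(V)$ with $\psi \circ \varphi_\alpha=\psi_\alpha$ for all $\alpha$. It agrees with the given action on $T$, and is
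regular on $T$ and on each root subgroup. Thus it is regular on the big cell, and by translation it is regular on $G$. By \eqref{e:y}, the element $e_\alpha^{(n)}$ acts through $\psi$ as
$\theta(e_\alpha^{(n)})$ for $n<q$. These elements generate $\Dist(G_r)$, so $\psi$ extends the action of $G_rT$. This proves Theorem~\ref{T:main}(b).

\subsection{Simple modules for type \texorpdfstring{$\mathrm G_2$}{G\_2} in characteristic 3} \label{ss:G2}

In this one case the estimate in Lemma~\ref{L:conj} is not strong enough for part (a), and we need the following lemma.

\begin{Lemma} \label{L:G2}
Let $p=3$, let $G$ be of type $\mathrm G_2$, and let $\lambda \in X_r$. If the restriction of $L(\lambda)$ lies in $\cC_{2q/3}(G_r)$, then $L(\lambda)$ has width less than $2q/3$.
\end{Lemma}

\begin{proof}
Let $v$ be a highest weight vector of a simple module $L(\nu)$, let $\alpha$ be a positive root, and let $n=\langle\nu,\alpha^\vee\rangle$. By \eqref{e:kostant} we have
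$e_\alpha^{(n)}e_{-\alpha}^{(n)}v=v$, so $e_\alpha^{(n)}$ is non-zero on $L(\nu)$. If $\nu$ takes the values $a$ and $b$ on the coroots of the short and long simple roots respectively, then its values on the
positive coroots are
\begin{equation} \label{e:values}
b, \quad a, \quad a+b, \quad a+2b, \quad a+3b, \quad 2a+3b.
\end{equation}

Write $\lambda=\lambda'+(q/3)\nu$ with $\lambda' \in X_{r-1}$ and $\nu \in X_1$, so that $L(\lambda) \cong L(\lambda') \otimes L(\nu)^{[r-1]}$. Given $\alpha$, choose a non-zero $v' \in L(\lambda')$
fixed by the root subgroup of $\alpha$. Then $e_\alpha^{(2q/3)}$ acts on $v' \otimes L(\nu)^{[r-1]}$ as $e_\alpha^{(2)}$ acts on $L(\nu)$. Hence $e_\alpha^{(2)}$ is zero on $L(\nu)$ for all $\alpha$,
and none of the values \eqref{e:values} for $\nu$ equals $2$. As $a,b \in \{0,1,2\}$, this forces $\nu=0$.

Now let $a$ and $b$ refer to $\lambda$. We have just shown that $a,b<q/3$, and none of the values \eqref{e:values} lies in the interval $[2q/3,q)$. The last five of these values start below $q/3$
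and increase in steps of less than $q/3$, so they cannot jump over this interval. Thus they are all less than $2q/3$.
\end{proof}

\subsection{Deduction of Theorem~\ref{T:main}(a)} \label{ss:proofa}

Let $m \le q-q/p$ and $V \in \cC_m(G_r)$, with action map $\theta$. We show that $V$ can be made into an object of $\cC_m(G_rT)$, so that part (b) applies.

By Corollary~\ref{C:SL2a}, for each $\alpha \in \Phi$ the action of $S_r$ through $\varphi_\alpha$ extends to a representation $\psi_\alpha : S \to \GL(V)$ of width less than $m$. We put
$\eta_\alpha(t):=\psi_\alpha(\diag(t,t^{-1}))$, which has determinant $1$. The group $\psi_\alpha(S)$ is generated by the $y_{\pm\alpha}(t)$. Hence it preserves every $G_r$-submodule of $V$, and the
formation of $\psi_\alpha$ is compatible with passing to subquotients.

We call a root {\em exceptional} if $p=3$ and it is a short root in a component of type $\mathrm G_2$.

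\begin{Lemma} \label{L:grading}
Let $\alpha,\beta \in \Phi$ with $\alpha$ not exceptional. Then for $n<q$ and $t \in \kk^\times$ we have
\[
\eta_\alpha(t)\,\theta(e_\beta^{(n)})\,\eta_\alpha(t)^{-1}=t^{n\langle\beta,\alpha^\vee\rangle}\theta(e_\beta^{(n)}).
\]
Moreover, $\eta_\alpha$ commutes with $\eta_\beta$.
\end{Lemma}

\begin{proof}
For the formula we may assume that $n$ is a power of $p$. We may also assume that $n<m$, as otherwise both sides are zero. We check that $c_\alpha n<q$.
If $p \ge 5$, then $c_\alpha n \le 3q/5$. If $p=3$, then $c_\alpha=2$ and $c_\alpha n \le 2q/3$. If $p=2$, then $n<m \le q/2$, so $n \le q/4$ and $c_\alpha n \le 3q/4$.
Thus by Lemma~\ref{L:conj} the $S$-submodule $D$ generated by $e_\beta^{(n)}$ has width less than $q$. The restriction of $\theta$ to $D$ is $S_r$-equivariant, so it is $S$-equivariant by
Proposition~\ref{P:triple}(a). This gives the formula.

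Choose $s \in \kk^\times$ with $s^2=t^{\langle\beta,\alpha^\vee\rangle}$. By the formula for $\pm\beta$, conjugation by $\eta_\alpha(t)$ agrees with conjugation by $\eta_\beta(s)$ on the
$y_{\pm\beta}(u)$, and hence on $\psi_\beta(S)$. In particular, it fixes the image of $\eta_\beta$.
\end{proof}

The cocharacter group of $T$ has a basis $\gamma_1^\vee,\dots,\gamma_l^\vee$, where the $\gamma_i$ are roots that are not exceptional. Indeed, we can take the simple roots, except that in a component
of type $\mathrm G_2$ with short simple root $\alpha_1$ and long simple root $\alpha_2$ we take $\alpha_2$ and $3\alpha_1+\alpha_2$. Their coroots are $\alpha_2^\vee$ and $\alpha_1^\vee+\alpha_2^\vee$. By
Lemma~\ref{L:grading} there is a representation $\tau : T \to \GL(V)$ with $\tau \circ \gamma_i^\vee=\eta_{\gamma_i}$, and each $\theta(e_\beta^{(n)})$ raises its weights by $n\beta$. It agrees with the given
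action on $T_r$, since this holds on each factor of $T \cong (\kk^\times)^l$. So $V$ is a $G_rT$-module. The next lemma shows that it has width less than $m$, and so completes the proof of
Theorem~\ref{T:main}(a).

\begin{Lemma} \label{L:coroots}
We have $\tau \circ \alpha^\vee=\eta_\alpha$ for all $\alpha \in \Phi$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:grading} the image of $\tau$ commutes with $\eta_\alpha$, so $\zeta(t):=\tau(\alpha^\vee(t))\eta_\alpha(t)^{-1}$ defines a representation of $\kk^\times$. It preserves all
$G_r$-submodules of $V$, and is trivial if it is trivial on each composition factor. So we may assume that $V$ is simple.

If $\alpha$ is not exceptional, then $\zeta(t)$ commutes with the image of $\theta$ by Lemma~\ref{L:grading}. So $\zeta$ is a scalar character by Schur's lemma. It has determinant $1$, and therefore is trivial.

Suppose that $\alpha$ is exceptional. By \cite[II.3.15]{Jantzen}, $V$ is the restriction of $L(\lambda)$ for some $\lambda \in X_r$. Let $\tau'$ be the action of $T$ on $L(\lambda)$. For $s \in T$, the operator
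$\tau(s)\tau'(s)^{-1}$ commutes with the image of $\theta$ and has determinant $1$, so as before $\tau=\tau'$. The restriction of $L(\lambda)$ to the simple factor of $G$ containing $\varphi_\alpha(S)$ is a direct
sum of copies of a simple module to which Lemma~\ref{L:G2} applies. So the action of $S$ on $L(\lambda)$ through $\varphi_\alpha$ has width less than $q$, and it equals $\psi_\alpha$ by
Lemma~\ref{L:unique}. Hence $\eta_\alpha=\tau' \circ \alpha^\vee=\tau \circ \alpha^\vee$.
\end{proof}

\subsection{Deduction of Corollary~\ref{C:HFC}} \label{ss:HFC}

We first give the full statement of the conjecture. Let $G'$ be a semisimple group with simply connected cover $G$, whose root subgroups we identify with those of $G'$, and let $\g':=\Lie G'$.
For a $G'_r$-module $V$, let $G_V \sub \GL(V)$ be the group generated by the operators \eqref{e:y}. Suppose that $V$ is $r$-over-restricted and faithful on $\g'$. In \cite[Proposition~11]{RW}
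a surjective abstract homomorphism $\phi : G_V \to G_{\g'}$ is defined by matching the generators. The conjecture makes three assertions, the last two under the assumption that $\g'$ is $r$-over-restricted.
\begin{itemize}
\item[(1)] The map $\phi$ is a homomorphism of algebraic groups.
\item[(2)] The map $\phi$ is a central extension of algebraic groups.
\item[(3)] The module $V$ extends to a rational representation of $G$.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{C:HFC}]
We make no assumption on $\g'$. Let $m=\lfloor (q+1)/2\rfloor$. This equals $q-q/p$ for $p=2$, and is at most $2q/3 \le q-q/p$ for $p>2$. So by Theorem~\ref{T:main}(a), the action of $G_r$ on $V$
extends to a representation $\psi : G \to \GL(V)$ of width less than $m$. This proves (3), and $G_V=\psi(G)$ by Lemma~\ref{L:unique}.

Next we check that the $G$-module $\g'$ has width less than $q$. Its width is at most $3$, and is $2$ if there is no component of type $\mathrm G_2$. The case $q=2$ does not occur, as then every $e_\alpha$ acts as zero on $V$.
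If $q=3$, then $V$ has width at most $1$. A factor of type $\mathrm G_2$ would then act trivially on $V$, which again contradicts faithfulness.

It follows from Lemma~\ref{L:unique} that $G_{\g'}=\Ad(G)$, with generators $\Ad(x_\alpha(t))$. The embedding $\theta : \g' \to V \otimes V^*$ is $G_r$-equivariant, so it is $G$-equivariant by Corollary~\ref{C:triple}.
Thus $\phi$ is the conjugation action of $\psi(G)$ on the subspace $\theta(\g')$ of $\End(V)$, which proves (1). Finally, $\phi \circ \psi=\Ad$, and the scheme-theoretic kernel of $\Ad$ is the centre of $G$, see
\cite[Proposition~3.3.8]{Conrad}. Since $\psi : G \to G_V$ is faithfully flat, the scheme-theoretic kernel of $\phi$ is the image of this centre, and so is central in $G_V$. This proves (2).
\end{proof}

\subsection{Further consequences} \label{ss:consequences}

Applying Theorem~\ref{T:main}(a) to the regular $A_m$-module shows that the kernel of \eqref{e:surj} acts as zero on it. With Theorem~\ref{T:donkin} this gives the following.

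\begin{Corollary} \label{C:schur}
For $m \le q-q/p$ we have $A_m \cong \cS_m$. In particular, $A_m$ is quasi-hereditary of dimension $\sum_{\lambda \in \pi_m}(\dim\Delta(\lambda))^2$.
\end{Corollary}

The next corollary applies to all modules, with no condition on the divided powers.

\begin{Corollary} \label{C:effective}
Let $G$ be simple and let $V$ be a $G_s$-module of dimension $d \ge 1$. Then $V$ extends to $G$ if and only if it extends to $G_{s+2d-1}$.
\end{Corollary}

\begin{proof}
Only one direction needs proof. Let $r=s+2d-1$, fix an extension of $V$ to $G_r$, and let $\Lambda \sub X/qX$ be its set of $T_r$-weights. As simple $G_r$-modules extend to $G$, the set $\Lambda$ is stable
under the Weyl group. We say that an integer $i$ with $s-1 \le i \le r-2$ is {\em bad for $\alpha$} if two elements of $\Lambda$ differ by $p^i\alpha$. This depends only on the length of $\alpha$.

Fix $\alpha$, and form a graph on $\Lambda$ by joining one such pair for each bad $i$. A cycle would give $\sum_{i \in I} \pm p^i\alpha \in qX$ for some non-empty set $I$ of integers that are at most $r-2$. This
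would force $\alpha \in p^2X$, which is false as $\langle\alpha,\alpha^\vee\rangle=2$. So the graph is a forest, and at most $d-1$ integers are bad for $\alpha$.

There are at most two root lengths and $2d-1$ possible values of $i$, so some $i$ is bad for no root. Then every $e_\alpha^{(p^i)}$ acts as zero, and hence so does $e_\alpha^{(n)}$ for $p^i \le n<p^{i+1}$. As
$p^i \le p^{i+1}-p^i$, Theorem~\ref{T:main}(a) shows that the action of $G_{i+1}$ on $V$ extends to $G$. Since $i+1 \ge s$, we are done.
\end{proof}

Finally, let $G$ be simple with Coxeter number $\mathsf h$, let $\lambda \in X_1$, and let $\widehat Q(\lambda)$ be the projective cover of $L(\lambda)$ as a $G_1T$-module. By \cite[II.11.9]{Jantzen}, it is a direct summand
of $L((p-1)\rho) \otimes L((p-1)\rho+w_0\lambda)$, where $\rho$ is half the sum of the positive roots and $w_0$ is the longest element of the Weyl group. Its width is therefore at most $2(p-1)(\mathsf h-1)$, and
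Theorem~\ref{T:main}(b) gives our last result.

\begin{Corollary} \label{C:HV}
Let $G$ be simple and suppose that $p^r>2(p-1)(\mathsf h-1)$. Then $\widehat Q(\lambda)$ extends to $G$ if and only if it extends to $G_rT$.
\end{Corollary}

\begin{thebibliography}{BNPS}

\bibitem[BNPS]{BNPS} C.~P.~Bendel, D.~K.~Nakano, C.~Pillen and P.~Sobaje,
{\em On Donkin's tilting module conjecture III: new generic lower bounds}, J. Algebra {\bf 655} (2024).

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott,
{\em Cohomology, hyperalgebras, and representations}, J. Algebra {\bf 63} (1980), 98--123.

\bibitem[Co]{Conrad} B.~Conrad, {\em Reductive group schemes},
Autour des sch\'emas en groupes I, Panor. Synth\`eses {\bf 42/43}, Soc. Math. France, 2014.

\bibitem[Cu]{Curtis} C.~W.~Curtis,
{\em Representations of Lie algebras of classical type with applications to linear groups},
J. Math. Mech. {\bf 9} (1960), 307--326.

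\bibitem[Don]{Donkin} S.~Donkin, {\em On Schur algebras and related algebras I},
J. Algebra {\bf 104} (1986), 310--328.

\bibitem[Dot]{Doty} S.~Doty, {\em Presenting generalized $q$-Schur algebras},
Represent. Theory {\bf 7} (2003), 196--213.

\bibitem[DNP]{DNP} S.~R.~Doty, D.~K.~Nakano and K.~M.~Peters,
{\em Polynomial representations of Frobenius kernels of $\GL_n$}, Contemp. Math. {\bf 194} (1996), 57--67.

\bibitem[FS]{FS} K.~Friedl and M.~Sudan, {\em Some improvements to total degree tests},
Third Israel Symposium on the Theory of Computing and Systems (1995), 190--198.

\bibitem[GP]{GP} S.~M.~Goodwin and R.~Pengelly,
{\em On $\sltwo$-triples for classical algebraic groups in positive characteristic}, arXiv preprint (2021).

\bibitem[HV]{HV} J.~E.~Humphreys and D.-N.~Verma, {\em Projective modules for finite Chevalley groups},
Bull. Amer. Math. Soc. {\bf 79} (1973), 467--468.

\bibitem[Jac]{Jacobson} N.~Jacobson, {\em A note on three dimensional simple Lie algebras},
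J. Math. Mech. {\bf 7} (1958), 823--831.

\bibitem[Jan]{Jantzen} J.~C.~Jantzen, {\em Representations of algebraic groups}, second edition,
Math. Surveys Monogr. {\bf 107}, Amer. Math. Soc., 2003.

\bibitem[RW]{RW} D.~Rumynin and M.~Westaway, {\em Integration of modules II: exponentials}, arXiv:1807.08698.

\bibitem[St1]{SteinbergRep} R.~Steinberg, {\em Representations of algebraic groups},
Nagoya Math. J. {\bf 22} (1963), 33--56.

\bibitem[St2]{SteinbergLect} R.~Steinberg, {\em Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Su]{Sullivan} J.~B.~Sullivan, {\em Simply connected groups, the hyperalgebra, and Verma's conjecture},
Amer. J. Math. {\bf 100} (1978), 1015--1019.

\end{thebibliography}

\end{document}
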